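\documentclass[11pt]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsfonts,amsthm,mathtools}
\usepackage{array}
\usepackage{cite,url}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}

\crefname{theorem}{Theorem}{Theorems}
\crefname{lemma}{Lemma}{Lemmas}
\crefname{proposition}{Proposition}{Propositions}
\crefname{corollary}{Corollary}{Corollaries}
\crefname{definition}{Definition}{Definitions}
\crefname{construction}{Construction}{Constructions}
\crefname{example}{Example}{Examples}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
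\newcommand{\DDT}{\operatorname{DDT}}
\newcommand{\GR}{\operatorname{GR}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\du}{\delta}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Infinite Classes of APN Permutations on $\Z_4^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The big APN problem asks for almost perfect nonlinear (APN) permutations on an
even number $2m\ge8$ of bits, with differences taken in $\Z_2^{2m}$. We study
the same question with differences taken in $\Z_4^m$, the additive group of the
Galois ring $\GR(4,m)$. APN permutations of this group were known only for
$m\le2$, and the best bound on the differential uniformity valid for all $m$ was
$36$, due to Fukui. We prove that $\Z_4^m$ has an APN permutation for every odd
$m$, and a permutation of differential uniformity at most three for every $m$.
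Three explicit constructions are given, in Witt coordinates
$(x,u)\in\F_{2^m}^2$.
First, for odd $m$ and $c\ne0$, the map $(x,u)\mapsto(x+u^{1/3},cu)$ is an APN
permutation with linearity at most $2^{m+1}$. For $m\ge7$ these maps form at
least $(2^m-2)/(2m)$ equivalence classes.
Second, an irreducible quadratic over $\F_{2^m}$ defines an involution that is
APN for odd $m$ and has differential uniformity four for even $m$.
Third, changing a relative difference set along two lines gives an involution of
differential uniformity at most three for every $m\ge2$.
As far as we know, the first two constructions are the first infinite classes of
APN permutations on abelian groups whose order is an even power of two. For even
$m\ge4$ we do not decide whether the optimum is two or three, and the problem
for $\Z_2^{2m}$ remains open.
\end{abstract}

\section{Introduction}\label{S:Introduction}

A permutation $F$ of a finite abelian group $G\ne0$ resists differential
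cryptanalysis~\cite{BihamShamir} well when each equation $F(z+a)-F(z)=b$ with
$a\ne0$ has few solutions. The largest number of solutions is the differential
uniformity $\du(F)$, introduced by Nyberg~\cite{Nyberg}. The left side of the
equation never vanishes, so it takes some value twice, and $\du(F)\ge2$. When
equality holds, $F$ is called almost perfect nonlinear (APN).

An S-box on $n$ bits permutes a set of size $2^n$, and the relevant group law on
this set is the one used to add the key. The classical choice is $\Z_2^n$. For
odd $n$, the cube map of $\F_{2^n}$ is then an APN permutation. For even $n$,
which is the usual case in applications, little is known. There is no APN
permutation for $n=4$~\cite{Hou}. Browning, Dillon, McQuistan, and Wolfe found
one for $n=6$~\cite{Dillon}, and existence for even $n\ge8$ is the big APN
problem. The six-bit example belongs to the family of butterflies of Perrin,
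Udovenko, and Biryukov~\cite{PUB}, but the larger members of that family are not
APN~\cite{CPT}.

In this paper the $2m$ bits are read as $m$ digits modulo four, so that the group
is $\Z_4^m$. This is the additive group of the Galois ring $\GR(4,m)$. Galois
rings are a standard domain for multiparty computation~\cite{ACDEY}, which has
led to the study of S-boxes over them~\cite{RS}. There is also a combinatorial
reason to consider this group. The Kerdock codes are not linear over $\Z_2$ but
are linear over $\Z_4$~\cite{HKCSS}. Likewise, abelian relative difference sets
with parameters $(2^n,2^n,2^n,1)$ do not exist in $\Z_2^{2n}$ but do exist in
$\Z_4^n$~\cite{Zhou,SchmidtZhou}. It is natural to ask whether the same change
of group produces APN permutations on an even number of bits.

Several infinite classes of APN permutations are known on cyclic groups. They
include the Welch--Costas permutations studied by Drakakis, Gow, and
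McGuire~\cite{DGM}, the class of Panario, Sakzad, Stevens, and Wang~\cite{PSSW},
and three recent classes of Tang~\cite{Tang}. These reach the order $4^m$ only
for the few $m$ at which a neighboring integer is known to be a prime power. For
example, the S-box of \textsf{SAFER} on $\Z_{256}$ depends on the primality of
$257$~\cite{Massey}. For Galois rings, R{\o}njom and Sandrib~\cite{RS} proved
that every permutation polynomial of $\GR(4,m)$ has differential uniformity at
least $2^{m+1}$, and they classified the APN permutations of $\GR(4,2)$. Write
\[
 D_m=\min\{\du(F):F\text{ is a permutation of }\Z_4^m\}.
\]
Fukui~\cite{Fukui} recently proved that $D_m\le36$ for all $m$. He recorded the
values $D_1=D_2=2$, and posed the problem of determining $D_m$, and in particular
of deciding whether $D_m=2$ always holds.

We prove that
\begin{equation}
 D_m=2\quad\text{for every odd }m,\qquad
 D_m\le3\quad\text{for every }m.                       \label{E:main}
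\end{equation}
Put $q=2^m$. We identify $\Z_4^m$ with the set $\F_q^2$ under the law
$(x,u)\boxplus(x',u')=(x+x',u+u'+xx')$, in which the product $xx'$ is the carry.
Our results come from three constructions.
\begin{itemize}
\item For odd $m$ and $c\in\F_q^*$, \cref{Con:cube} defines
$F_c(x,u)=(x+u^{1/3},cu)$. \Cref{T:cube-apn} shows that $F_c$ is an APN
permutation. Its linearity is at most $2q$ by \cref{T:linearity}, which is the
value attained by inversion in $\F_{q^2}$ with respect to $\Z_2^{2m}$. By
\cref{T:inequivalent}, the family contains at least $(q-2)/(2m)$ inequivalent
permutations when $m\ge7$.

\item \Cref{Con:quadratic} attaches an involution $G_\theta$ to each irreducible
polynomial $X^2+X+\theta$ over $\F_q$. By \cref{T:quadratic-apn}, it is APN for
odd $m$ and has differential uniformity four for even $m$. For odd $m\ge3$ it is
inequivalent to every $F_c$.

\item For every $m\ge2$, \cref{Con:completed} moves $2q-2$ of the $q^2$ points of
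a relative difference set in $\Z_4^m\times\Z_4^m$ and obtains the graph of an
involution $H_{\theta,\eta}$. \Cref{T:three} shows that
$\du(H_{\theta,\eta})\le3$. By \cref{P:few-triples}, the proportion of difference
equations with three solutions is at most $18/q^2$.
\end{itemize}

Several ingredients come from earlier work. We describe a permutation by a
parametrization of its graph, as is done for butterflies~\cite{PUB}. The first
construction is modeled on the Flystel of Bouvier et al.~\cite{Anemoi}, which
gives APN permutations of $\F_p^2$ for odd primes $p\equiv2\pmod3$. The second
uses the same multiplier $x^2+x+\theta$ as Fukui's permutation. These relations
are explained at the start of the corresponding sections.
Table~\ref{Tab:intro} places the new classes beside the known results. All our
statements concern addition in $\Z_4^m$. They do not solve the big APN problem
itself, and we propose no cipher.

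\begin{table}[htbp]
\centering
\caption{Known and new permutations of $\Z_4^m$}
\label{Tab:intro}
\footnotesize
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Class} & \textbf{Range of $m$} & \textbf{Differential uniformity}
& \textbf{Reference}\\ \hline
Permutation polynomials & $m\ge2$ & at least $2^{m+1}$ & \cite{RS}\\ \hline
Classification over $\GR(4,2)$ & $m=2$ & $2$ & \cite{RS}\\ \hline
Digit exchange & all $m$ & at most $36$ & \cite{Fukui}\\ \hline
Cube root & $m$ odd & $2$ & \cref{T:cube-apn}\\ \hline
Irreducible quadratic & $m$ odd & $2$ & \cref{T:quadratic-apn}\\ \hline
Irreducible quadratic & $m$ even & $4$ & \cref{T:quadratic-apn}\\ \hline
Relative difference set & $m\ge2$ & at most $3$ & \cref{T:three}\\ \hline
\end{tabular}
\end{table}

Section~\ref{S:Preliminaries} fixes the notation and turns difference equations
in $\Z_4^m$ into systems over $\F_q$. Sections~\ref{S:Cube},
\ref{S:Quadratic}, and~\ref{S:Completed} treat the three constructions, and they
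can be read independently. Section~\ref{S:Comparison} derives \eqref{E:main} and
compares the classes, and Section~\ref{S:Conclusion} lists what is left open. A
six-bit example is tabulated in Section~\ref{S:Appendix}.

\section{Preliminaries}\label{S:Preliminaries}

Throughout, $m\ge1$ and $q=2^m$. This section collects the definitions and the
one reduction that all three constructions use.

\subsection{Differential uniformity, differential spectra, and linearity}

\begin{definition}\label{D:APN}
For a permutation $F$ of a finite abelian group $G\ne0$ and $a,b\in G$, put
$\DDT_F(a,b)=\#\{z\in G:F(z+a)-F(z)=b\}$. The \emph{differential uniformity}
$\du(F)$ is the maximum of $\DDT_F(a,b)$ over all $a\ne0$ and all $b$. We call
$F$ \emph{APN} if $\du(F)=2$.
\end{definition}

As in \cite{Tang}, let $A_j$ be the number of pairs $(a,b)$ with $a\ne0$ and
$\DDT_F(a,b)=j$. The sequence $(A_0,A_1,\ldots)$ is the \emph{differential
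spectrum}. Both $\sum_jA_j$ and $\sum_jjA_j$ equal $|G|(|G|-1)$, so an APN
permutation has $A_0=A_2$.

An \emph{affine permutation} of $G$ is an automorphism followed by a translation.
Two permutations $F$ and $F'$ are \emph{equivalent} if
$F'=T_2\circ F\circ T_1$ or $F'=T_2\circ F^{-1}\circ T_1$ for affine permutations
$T_1,T_2$. Translations leave the table $\DDT_F$ unchanged, automorphisms permute
its rows or columns, and inversion transposes it. Hence equivalent permutations
have the same spectrum.

Resistance to linear cryptanalysis is measured by the \emph{linearity}
\[
 \cL(F)=\max_{(\chi_1,\chi_2)\ne(1,1)}
 \Bigl|\sum_{z\in G}\chi_1(z)\chi_2(F(z))\Bigr|,
\]
where $\chi_1,\chi_2$ are characters of $G$. Parseval's identity gives
$\cL(F)\ge|G|^{1/2}$.

\subsection{Finite fields of characteristic two}

Let $\Tr:\F_q\to\F_2$ be the absolute trace, and put $\wp(s)=s^2+s$. We use the
following standard facts~\cite{LN}. Squaring is an automorphism of $\F_q$ that
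preserves the trace. The additive map $\wp$ has kernel $\{0,1\}$, and its image
is the set of the $q/2$ elements of trace zero. We have $\Tr(1)=1$ exactly when
$m$ is odd. In that case $\gcd(3,q-1)=1$, so each $u\in\F_q$ has a unique cube
root $u^{1/3}$.

\subsection{Witt coordinates on \texorpdfstring{$\Z_4^m$}{Z4m}}

Let $W$ be the set $\F_q^2$ with the addition
\[
 (x,u)\boxplus(x',u')=(x+x',\,u+u'+xx').
\]
This is the abelian group of Witt vectors of length two over $\F_q$. Its
subtraction and doubling are given by
\begin{equation}
 (x+h,u')\boxminus(x,u)=(h,\,u+u'+hx),\qquad 2(x,u)=(0,x^2). \label{E:witt}
\end{equation}
Thus $W$ has exponent four, $2W=\{0\}\times\F_q$, and the first coordinate
identifies $W/2W$ with $\F_q$. The sign $+$ between pairs always denotes
coordinatewise addition in $\F_q^2$.

\begin{lemma}\label{L:witt}
If $e_1,\ldots,e_m$ is a basis of $\F_q$ over $\F_2$, then
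\[
 (n_1,\ldots,n_m)\longmapsto n_1(e_1,0)\boxplus\cdots\boxplus n_m(e_m,0)
\]
is an isomorphism from $\Z_4^m$ to $W$.
\end{lemma}

\begin{proof}
The map is a homomorphism between groups of order $4^m$. Suppose that
$(n_1,\ldots,n_m)$ lies in its kernel. The first coordinate shows that $n_i=2b_i$
with $b_i\in\{0,1\}$. By \eqref{E:witt}, the second coordinate is then
$(\sum_ib_ie_i)^2$, so every $b_i$ is zero.
\end{proof}

In the Galois ring $\GR(4,m)$, the pair $(x,u)$ corresponds to
$[x]+2[\sqrt u\,]$, where $[\,\cdot\,]$ is the Teichm\"uller lift. We shall not
need the ring multiplication.

\subsection{Permutations described by their graphs}

Call a pair of functions $f_1,f_2:\F_q^2\to\F_q$ \emph{admissible} if
$y\mapsto f_1(x,y)$ is a bijection for every $x$ and $x\mapsto f_2(x,y)$ is a
bijection for every $y$. Then each of $(x,f_1(x,y))$ and $(y,f_2(x,y))$ runs once
through $W$ as $(x,y)$ runs through $\F_q^2$. The rule
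\begin{equation}
 F\bigl(x,f_1(x,y)\bigr)=\bigl(y,f_2(x,y)\bigr)         \label{E:graph}
\end{equation}
therefore defines a permutation $F$ of $W$. If $f_2(x,y)=f_1(y,x)$ for all $x,y$,
then $F$ is an involution.

From now on we write $z=(x,y)$ and $d=(h,k)$ for elements of $\F_q^2$, and we put
\begin{equation}
 \Phi_d(z)=\bigl(f_1(z+d)+f_1(z)+hx,\ f_2(z+d)+f_2(z)+ky\bigr). \label{E:Phi}
\end{equation}

\begin{lemma}\label{L:graph}
The permutation \eqref{E:graph} satisfies
\[
 \DDT_F\bigl((h,w),(k,w')\bigr)=\#\{z\in\F_q^2:\Phi_d(z)=(w,w')\}.
\]
Consequently, $\du(F)$ is the largest size of a fiber of a map $\Phi_d$ with
$d\ne0$.
\end{lemma}

\begin{proof}
The left side counts the pairs $P,P'\in W$ with $P'\boxminus P=(h,w)$ and
$F(P')\boxminus F(P)=(k,w')$. Let $z$ and $z'$ be the parameters of $P$ and $P'$
in \eqref{E:graph}. The first coordinates of the two equations say that
$z'=z+d$. By \eqref{E:witt}, the second coordinates then say that
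$\Phi_d(z)=(w,w')$. Finally, $P\ne P'$ if and only if $d\ne0$.
\end{proof}

For any permutation $F$ of $W$, define
\[
 \cP(F)=\bigl\{(h,k)\in\F_q^2:
 \DDT_F\bigl((h,w),(k,w')\bigr)=1\text{ for all }w,w'\in\F_q\bigr\}.
\]
For the permutation \eqref{E:graph}, this is the set of $d$ for which $\Phi_d$ is
bijective.

\begin{corollary}\label{C:kernel}
Suppose that $B_d(z)=\Phi_d(z)+\Phi_d(0)$ is additive in $z$ for every $d$. Then
$\du(F)=\max_{d\ne0}|\ker B_d|$, and $\cP(F)$ is the set of $d$ with
$\ker B_d=0$. If moreover $F$ is APN, then
\begin{equation}
 A_1=q^2|\cP(F)|,\qquad
 A_0=A_2=\frac{q^2\bigl(q^2-1-|\cP(F)|\bigr)}2.          \label{E:spectrum}
\end{equation}
\end{corollary}

\begin{proof}
The nonempty fibers of $\Phi_d$ are the cosets of $\ker B_d$. A trivial kernel
gives $q^2$ entries equal to one, and a kernel of order two gives $q^2/2$ entries
equal to two.
\end{proof}

\section{APN Permutations from Cube Roots}\label{S:Cube}

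Over a field of odd characteristic, the Flystel~\cite{Anemoi} places a root
extraction between two squarings. The derivatives of the two squares confine the
solutions of a difference equation to a line, and on this line the derivative of
a cube has degree at most two. In characteristic two, squaring is additive and
the argument fails. Our observation is that the carries $hx$ and $ky$ in
\eqref{E:Phi} can take the place of the derivatives of the squares. The group law
then supplies the two outer steps, and only the root extraction remains.

\subsection{The construction}

\begin{construction}\label{Con:cube}
Let $m$ be odd and $c\in\F_q^*$. Define $F_c:W\to W$ by
\[
 F_c(x,u)=(x+u^{1/3},\,cu).
\]
\end{construction}

This is the permutation \eqref{E:graph} of the admissible pair
$f_1=(x+y)^3$, $f_2=c(x+y)^3$. In particular, $F_1$ is an involution.

\subsection{The APN property}

For $s\in\F_q^*$, let $L_s=\{(h,sh):h\in\F_q\}$. Let
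\[
 C_c=\{(h,k)\in\F_q^2:hk=(h+k)^2(ch+k)\}.
\]

\begin{theorem}\label{T:cube-apn}
For every odd $m$ and every $c\in\F_q^*$, the map $F_c$ is an APN permutation of
$W\cong\Z_4^m$. Moreover, $\cP(F_c)=(L_1\cup L_c\cup C_c)\setminus\{0\}$.
\end{theorem}

\begin{proof}
Fix $d=(h,k)\ne0$, and put $K=h+k$, $M=ch+k$, and $Y=x+y$. Since
$(Y+K)^3+Y^3=KY^2+K^2Y+K^3$, we have
\begin{equation}
 B_d(z)=\bigl(KY^2+K^2Y+hx,\ c(KY^2+K^2Y)+ky\bigr).      \label{E:cube-B}
\end{equation}
This map is additive, so \cref{C:kernel} applies.

Adding $c$ times the first coordinate to the second shows that $B_d(z)=0$ if and
only if the first coordinate vanishes and $chx=ky$. As $d\ne0$, the solutions of
$chx=ky$ are the $q$ points $(x,y)=(tk,tch)$ with $t\in\F_q$. At such a point
$Y=tM$, and the remaining equation is
\begin{equation}
 KM^2t^2+(K^2M+hk)t=0.                                   \label{E:cube-t}
\end{equation}

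Suppose that $KM=0$, that is, $d\in L_1\cup L_c$. Then $hk\ne0$, and
\eqref{E:cube-t} reads $hkt=0$. Hence the kernel is trivial. Suppose that
$KM\ne0$. Then \eqref{E:cube-t} has the single root $t=0$ if $d\in C_c$, and
exactly two roots otherwise. Thus $|\ker B_d|\le2$ for all $d\ne0$, and the kernel
is trivial exactly on the stated set. Since every permutation has differential
uniformity at least two, $F_c$ is APN.
\end{proof}

The carry is essential here. We have $F_c(x+h,u)=F_c(x,u)+(h,0)$, so $F_c$ has
the largest possible differential uniformity with respect to coordinatewise
addition.

\subsection{Linearity}

\begin{theorem}\label{T:linearity}
For every odd $m$ and every $c\in\F_q^*$, we have $\cL(F_c)\le2q$.
\end{theorem}

\begin{proof}
Let $\chi$ be a nontrivial character of $W\times W$, and let
$P(z)=((x,f_1(z)),(y,f_2(z)))$ be the point of the graph with parameter $z$. We
must bound $S=\sum_z\chi(P(z))$. There are $\lambda,\mu\in\F_q$ such that
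$\chi((0,u),(0,v))=(-1)^{\Tr(\lambda u+\mu v)}$ for all $u,v$. If
$\lambda=\mu=0$, then $\chi(P(z))$ is a nontrivial additive character of
$z\in\F_q^2$, and $S=0$.

Assume that $(\lambda,\mu)\ne(0,0)$, and write $B_d(z)=(b_1,b_2)$. In the group
$W\times W$ we have
\[
 P(z+d)\boxminus P(z)=\bigl(P(d)\boxminus P(0)\bigr)\boxplus\bigl((0,b_1),(0,b_2)\bigr).
\]
Therefore
\[
 |S|^2=\sum_d\chi\bigl(P(d)\boxminus P(0)\bigr)\sum_z(-1)^{\Tr(\lambda b_1+\mu b_2)}.
\]
Put $\nu=\lambda+c\mu$, $K=h+k$, and $R(K)=\nu K^2+\sqrt{\nu K}$. By
\eqref{E:cube-B},
\[
 \Tr(\lambda b_1+\mu b_2)=\Tr\bigl((\lambda h+R(K))x+(\mu k+R(K))y\bigr).
\]
Hence $|S|^2\le q^2N$, where $N$ is the number of pairs $(h,k)$ with
$\lambda h=R(K)=\mu k$.

If $\lambda\mu\ne0$, then $K$ determines such a pair, and $K=\tau R(K)$ with
$\tau=\lambda^{-1}+\mu^{-1}$. Squaring shows that $K$ is a root of the nonzero
polynomial $\tau^2\nu^2X^4+X^2+\tau^2\nu X$. If exactly one of $\lambda,\mu$ is
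zero, then $\nu\ne0$ and $R(K)=0$. In this case $h=0$ when $\lambda\ne0$, and
$k=0$ when $\mu\ne0$. So $K$ again determines the pair, and it is a root of
$\nu^2X^4+\nu X$. In both cases $N\le4$, which gives $|S|\le2q$.
\end{proof}

\subsection{Spectra and parameter count}

\begin{proposition}\label{P:cube-spectrum}
We have $|\cP(F_1)|=2q-3$, and $|\cP(F_c)|=3q-5$ for $c\ne1$. The differential
spectrum of $F_c$ is then given by \eqref{E:spectrum}.
\end{proposition}

\begin{proof}
The set $C_c$ meets the two coordinate axes, $L_1$, and $L_c$ only at the origin.
For $s\notin\{0,1,c\}$, it has exactly one nonzero point on $L_s$, given by
$h=s/((1+s)^2(c+s))$. By \cref{T:cube-apn}, the size of $\cP(F_c)$ is
$(q-1)+(q-2)$ for $c=1$ and $2(q-1)+(q-3)$ otherwise.
\end{proof}

The spectrum does not separate the parameters $c\ne1$, but the set $\cP(F_c)$
does. We first recover the two lines from it.

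\begin{lemma}\label{L:two-subspaces}
Let $m\ge7$ and $c\in\F_q\setminus\{0,1\}$. The only additive subgroups of order
$q$ contained in $L_1\cup L_c\cup C_c$ are $L_1$ and $L_c$.
\end{lemma}

\begin{proof}
The polynomial $hk+(h+k)^2(ch+k)$ is a sum of two coprime forms of consecutive
degrees, so it defines an absolutely irreducible cubic. The origin is a singular
point, and an irreducible cubic has at most one singular point. A translate of
the cubic by a nonzero vector is thus a different irreducible cubic. By
B\'ezout's theorem, each nonzero vector is a difference of two points of $C_c$ in
at most nine ways.

Let $U\ne L_1,L_c$ be a subgroup of order $q$ in the union, and put
$g=|U\cap C_c|$. Counting differences gives $g(g-1)\le9(q-1)$, so
$g\le3\sqrt q+1$. The subgroups $U\cap L_1$ and $U\cap L_c$ of $U$ are proper and
intersect trivially. Their orders are therefore powers of two, each at most
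$q/2$, with product at most $q$. It follows that their union has at most $q/2+1$
elements. Hence $q\le q/2+3\sqrt q+2$, which is false for $q\ge64$.
\end{proof}

\begin{theorem}\label{T:inequivalent}
Let $m\ge7$ be odd and $c,c'\in\F_q\setminus\{0,1\}$. If $F_c$ and $F_{c'}$ are
equivalent, then $c'=c^{\pm2^j}$ for some $0\le j<m$. Consequently, $\Z_4^m$ has
at least $(2^m-2)/(2m)$ pairwise inequivalent APN permutations.
\end{theorem}

\begin{proof}
An automorphism of $W$ preserves $2W$, so it induces an $\F_2$-linear bijection
of $W/2W=\F_q$. Inverting a permutation $F$ exchanges the two coordinates of
$\cP(F)$, and this exchange sends $L_s$ to $L_{1/s}$. Hence there are
$\F_2$-linear bijections $\alpha,\beta$ of $\F_q$ such that
$(h,k)\mapsto(\alpha(h),\beta(k))$, possibly preceded by the exchange, maps
$\cP(F_c)$ onto $\cP(F_{c'})$.

By \cref{T:cube-apn,L:two-subspaces}, the map $(\alpha,\beta)$ sends
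$\{L_1,L_s\}$ to $\{L_1,L_{c'}\}$ for some $s\in\{c,c^{-1}\}$. Let $\mu_s$ denote
multiplication by $s$, so that $L_s$ is the graph of $\mu_s$. Then
\[
 \{\beta\alpha^{-1},\ \beta\mu_s\alpha^{-1}\}=\{\mu_1,\ \mu_{c'}\}.
\]
Composing the inverse of the first map on the left with the second gives
$\alpha\mu_s\alpha^{-1}=\mu_{c'}^{\pm1}$. Conjugate linear maps have the same
minimal polynomial. So $s$ has the same minimal polynomial over $\F_2$ as $c'$ or
$1/c'$, which is the first assertion. Each equivalence class thus contains at most
$2m$ of the $q-2$ permutations $F_c$ with $c\ne1$.
\end{proof}

\begin{example}\label{Ex:six}
For $m=3$ we have $u^{1/3}=u^5$, and $F_1(x,u)=(x+u^5,u)$ is an APN involution of
$\Z_4^3$ with spectrum $(1600,832,1600)$. Its values are listed in
Section~\ref{S:Appendix}. For $m=5$, the involution $F_1(x,u)=(x+u^{21},u)$ is an
APN permutation on ten bits.
\end{example}

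\section{APN Permutations from Irreducible Quadratics}\label{S:Quadratic}

The second construction needs no root extraction and is defined for all $m$. If
$\Tr(\theta)=1$, then $x^2+x+\theta$ has no zero in $\F_q$, and
$Q(x,y)=(x,(x^2+x+\theta)y)$ is a bijection of $\F_q^2$. Let $J$ exchange the two
coordinates. Fukui~\cite{Fukui} obtained his bound $36$ for $Q\circ J\circ Q$
acting on the Teichm\"uller digits $(x,\sqrt u)$. We use the conjugate
$Q\circ J\circ Q^{-1}$ instead, and let it act on the Witt coordinates $(x,u)$.
With these two changes the difference equations become additive and can be solved
exactly.

\subsection{The construction}

\begin{construction}\label{Con:quadratic}
Let $m\ge1$ and let $\theta\in\F_q$ have trace one. Define $G_\theta:W\to W$ by
\[
 G_\theta(x,u)=\bigl(y,\ (y^2+y+\theta)x\bigr),\qquad
 \text{where}\quad y=\frac{u}{x^2+x+\theta}.
\]
\end{construction}

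This is the permutation \eqref{E:graph} of the admissible pair
$f_1=(x^2+x+\theta)y$, $f_2=(y^2+y+\theta)x$. It is an involution.

\subsection{The APN property}

\begin{theorem}\label{T:quadratic-apn}
If $m$ is odd, then $G_\theta$ is an APN permutation of $W\cong\Z_4^m$, and
$\cP(G_\theta)=\{(1,1)\}$. If $m$ is even, then $\du(G_\theta)=4$.
\end{theorem}

\begin{proof}
From \eqref{E:Phi} we obtain the additive map
\[
 B_d(z)=\bigl(k\wp(x)+\wp(h)y+hx,\ h\wp(y)+\wp(k)x+ky\bigr).
\]
Its kernel is the solution set of
\begin{equation}
 \begin{cases}
  kx^2+(h+k)x+h(h+1)y=0,\\
  hy^2+(h+k)y+k(k+1)x=0.
 \end{cases}                                             \label{E:quadratic-system}
\end{equation}
The system is unchanged when $(x,h)$ is exchanged with $(y,k)$. So the following
four cases cover all $d\ne0$.

\emph{Case 1: $h=k=1$.} The system reads $x^2=y^2=0$, and the kernel is trivial.

\emph{Case 2: $h=0$ and $k\ne0$.} The system reads $\wp(x)=0$ and $y=(k+1)x$.
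There are two solutions.

\emph{Case 3: $h=1$ and $k\notin\{0,1\}$.} The first equation gives $x=0$ or
$x=(k+1)/k$. Put $y=(k+1)t$. The second equation becomes $\wp(t)=0$ for the first
value of $x$, and $\wp(t)=1$ for the second. There are two solutions in total if
$m$ is odd, and four if $m$ is even.

\emph{Case 4: $h,k\notin\{0,1\}$.} Put $a=k(h+1)$ and $b=h(k+1)$. These are
nonzero, and $a+b=h+k$. Substitute $x=(h+1)s$ and $y=(k+1)t$ in
\eqref{E:quadratic-system}, and divide the equations by $h+1$ and $k+1$,
respectively. The result is
\[
 a\wp(s)=b(s+t),\qquad b\wp(t)=a(s+t).
\]
With $r=a/b$, this is equivalent to $t=s+r\wp(s)$ and $\wp(t)=r^2\wp(s)$. The
first of these equations determines $t$ and gives
$\wp(t)=\wp(s)+r^2\wp(s)^2+r\wp(s)$. The second then becomes
\[
 \wp(s)\bigl(r^2\wp(s)+r^2+r+1\bigr)=0.
\]
Hence $s\in\{0,1\}$ or $\wp(s+r^{-1})=1$. There are exactly two solutions if $m$
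is odd, and at most four if $m$ is even.

For odd $m$, the kernel is thus trivial at $d=(1,1)$ and has order two at every
other $d\ne0$. For even $m$, all kernels have order at most four, and Case~3
occurs because $q\ge4$. The theorem follows from \cref{C:kernel}.
\end{proof}

\subsection{Spectra}

By \eqref{E:spectrum}, for odd $m$ the involution $G_\theta$ has $A_1=q^2$ and
$A_0=A_2=q^2(q^2-2)/2$. One may always take $\theta=1$ in this case.
Table~\ref{Tab:spectra} evaluates the spectra of both APN classes for $m=3$ and
$m=5$.

\begin{table}[htbp]
\centering
\caption{Spectra $(A_0,A_1,A_2)$ of the two APN classes}
\label{Tab:spectra}
\footnotesize
\begin{tabular}{|c|c|c|c|}
\hline
Permutation & $|\cP|$ & $m=3$ & $m=5$\\ \hline
$F_1$ & $2q-3$ & $(1600,832,1600)$ & $(492544,62464,492544)$\\ \hline
$F_c$, $c\ne1$ & $3q-5$ & $(1408,1216,1408)$ & $(477184,93184,477184)$\\ \hline
$G_\theta$ & $1$ & $(1984,64,1984)$ & $(523264,1024,523264)$\\ \hline
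\end{tabular}
\end{table}

\section{Permutations from Relative Difference Sets}\label{S:Completed}

The third construction lowers the differential uniformity to three for even $m$.
If $\Tr(\theta)=1$, then for $f_1=f_2=\theta xy$ every map $\Phi_d$ with $d\ne0$
is bijective, as we check below. In other words, the points
$((x,\theta xy),(y,\theta xy))$ form a $(q^2,q^2,q^2,1)$ relative difference set
in $W\times W$, of the kind studied in \cite{Zhou,SchmidtZhou}. This pair is not
admissible, since $f_1$ vanishes on the line $x=0$ and $f_2$ vanishes on the line
$y=0$. We redefine the functions on these lines. Completing a map at its
exceptional inputs is a familiar step for cyclic groups~\cite{PSSW,Tang}, where
only a bounded number of inputs is affected. Here there are $2q-2$ of them, and a
trace condition is needed to keep their contributions apart.

\subsection{The construction}

\begin{construction}\label{Con:completed}
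Let $m\ge2$, and choose $\theta,\eta\in\F_q^*$ such that
\begin{equation}
 \Tr(\theta)=\Tr(\eta/\theta^2)=1,\qquad \theta\ne1,\qquad
 \eta^2\ne\theta^2+\theta.                               \label{E:parameters}
\end{equation}
Define $H_{\theta,\eta}:W\to W$ by
\[
 H_{\theta,\eta}(x,u)=
 \begin{cases}
  \bigl(u/(\theta x),\,u\bigr),&xu\ne0,\\
  (0,\,\eta x^2),&u=0,\\
  \bigl(\sqrt{u/\eta},\,0\bigr),&x=0.
 \end{cases}
\]
\end{construction}

Parameters satisfying \eqref{E:parameters} exist for every $m\ge2$. Indeed, the
trace conditions leave $q/2\ge2$ choices for $\theta$ and then $q/2$ choices for
$\eta$, and each inequality removes at most one choice.

By the \emph{axes} we mean the lines $y=0$ and $x=0$ in $\F_q^2$. Define
$E:\F_q^2\to\F_q^2$ by
\[
 E(x,0)=(0,\eta x^2),\qquad E(0,y)=(\eta y^2,0),\qquad E(x,y)=0\ \text{ if }xy\ne0.
\]
The pair $(f_1,f_2)=(\theta xy,\theta xy)+E(x,y)$ is admissible, and
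$H_{\theta,\eta}$ is its permutation \eqref{E:graph}. Since $f_2(x,y)=f_1(y,x)$,
it is an involution.

\subsection{The differential uniformity}

Fix $d=(h,k)\ne0$, and put $\rho=(h^2,k^2)$. The map $\Phi_d$ differs by the
constant $(\theta hk,\theta hk)$ from
\begin{equation}
 \Delta(z)=B(z)+E(z)+E(z+d),                             \label{E:Delta}
\end{equation}
where
\[
 B(x,y)=\bigl((h+\theta k)x+\theta hy,\ \theta kx+(k+\theta h)y\bigr).
\]
The $\F_q$-linear map $B$ has determinant $\theta h^2+hk+\theta k^2$. This is
nonzero if $k=0$. If $k\ne0$, its vanishing would give $\wp(\theta h/k)=\theta^2$,
contrary to $\Tr(\theta)=1$. So $B$ is bijective. Also $B(d)=\rho$, and hence
\begin{equation}
 \Delta(z+d)=\Delta(z)+\rho.                             \label{E:shift}
\end{equation}

Call $z$ \emph{ordinary} if neither $z$ nor $z+d$ lies on an axis. At an ordinary
point $\Delta=B$, so each fiber of $\Delta$ contains at most one ordinary point.
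It remains to count the other points of a fiber.

\begin{lemma}\label{L:axis}
If $hk=0$, then every fiber of $\Delta$ has at most three points, and at most two
fibers have three points.
\end{lemma}

\begin{proof}
By symmetry we may assume that $k=0$ and $h\ne0$. The points that are not ordinary
form two sets. The first is the line $y=0$, on which
$\Delta(x,0)=(hx,\eta h^2)$. The second consists of the points $(0,y)$ and $(h,y)$
with $y\ne0$, where
\[
 \Delta(0,y)=(\theta hy+\eta y^2,\ \theta hy),\qquad
 \Delta(h,y)=\Delta(0,y)+(h^2,0).
\]
The map $\Delta$ is injective on each of the two sets, which proves the first
assertion. A fiber with three points meets both sets. Comparing second coordinates
shows that it contains $(0,\eta h/\theta)$ or $(h,\eta h/\theta)$.
\end{proof}

Now let $hk\ne0$. There are exactly two points $z$ for which both $z$ and $z+d$
lie on an axis, namely $(h,0)$ and $(0,k)$. We call them the \emph{corners}. For
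any other point $z$ that is not ordinary, exactly one of $z$ and $z+d$ lies on an
axis. We say that $z$ has \emph{type 1} if that point has the form $(x,0)$, and
\emph{type 2} if it has the form $(0,y)$. The points $0$ and $d$ have both types,
which does no harm in an upper bound.

Define the additive maps
\[
 \psi_1(x)=\bigl((h+\theta k)x,\ \theta kx+\eta x^2\bigr),\qquad
 \psi_2(y)=\bigl(\theta hy+\eta y^2,\ (k+\theta h)y\bigr),
\]
and let $\Gamma_i$ be the image of $\psi_i$. By \eqref{E:Delta} and
\eqref{E:shift}, the values of $\Delta$ at the points $(x,0)$ and $(x,0)+d$ of
type~1 are $\psi_1(x)$ and $\psi_1(x)+\rho$. In the same way, the values at the
points $(0,y)$ and $(0,y)+d$ of type~2 are $\psi_2(y)$ and $\psi_2(y)+\rho$.
Finally, put $\kappa=\theta+\eta^2/\theta$. Then $\kappa\ne\theta$, and
$\kappa\ne1$ by \eqref{E:parameters}.

\begin{lemma}\label{L:types}
Let $hk\ne0$, and let $T$ be a fiber of $\Delta$.
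\begin{enumerate}
\item[(i)] If $h\ne\theta k$, then $T$ contains at most one point of type~1.
\item[(ii)] If $h=\theta k$, then $T$ contains at most two points of type~1. If it
contains such a point, then it contains no ordinary point.
\item[(iii)] If $T$ contains a corner and a point of type~1, then $h=\kappa k$.
\end{enumerate}
The same statements hold for type~2, with $h$ and $k$ exchanged.
\end{lemma}

\begin{proof}
The equation $\theta kx+\eta x^2=k^2$ is equivalent to
$\wp(\eta x/(\theta k))=\eta/\theta^2$, which has no solution by
\eqref{E:parameters}. Therefore
\begin{equation}
 \text{every element of $\Gamma_1+\rho$ has a nonzero second coordinate.}
                                                         \label{E:coset}
\end{equation}
In particular, the cosets $\Gamma_1$ and $\Gamma_1+\rho$ are disjoint. So the
points of type~1 in $T$ either all have the form $(x,0)$ or all have the form
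$(x,0)+d$, and there are at most $|\ker\psi_1|$ of them. This kernel is trivial if
$h\ne\theta k$, which proves (i).

If $h=\theta k$, the kernel is $\{0,\theta k/\eta\}$. Let $\ell$ be the line
$y=0$. In this case $B(x,0)=(0,\theta kx)$, so
$\Gamma_1\subseteq\{0\}\times\F_q=B(\ell)$ and $\Gamma_1+\rho\subseteq B(\ell+d)$.
An ordinary point lies on neither $\ell$ nor $\ell+d$, and $B$ is injective. Hence
its value is not the value of a point of type~1. This proves (ii).

For (iii), note that $\Gamma_1\cup(\Gamma_1+\rho)$ is an additive group, and that
the values at the two corners differ by $\rho$. Under the hypothesis of (iii), this
group therefore contains
\[
 \Delta(h,0)=\psi_1(h)+(\eta k^2,0),
\]
and so it contains $(\eta k^2,0)$. By \eqref{E:coset}, we have
$(\eta k^2,0)=\psi_1(x)$ for some $x$. The first coordinate shows that $x\ne0$, and
the second then gives $x=\theta k/\eta$. The first coordinate now reads
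$(h+\theta k)\theta k=\eta^2k^2$, that is, $h=\kappa k$.

The statements for type~2 follow by exchanging $(x,h)$ with $(y,k)$ and exchanging
the two coordinates of $\Delta$.
\end{proof}

\begin{theorem}\label{T:three}
For every $m\ge2$ and all $\theta,\eta$ satisfying \eqref{E:parameters}, the
involution $H_{\theta,\eta}$ of $W\cong\Z_4^m$ has differential uniformity at most
three.
\end{theorem}

\begin{proof}
By \cref{L:graph,L:axis}, it suffices to show that $|T|\le3$ for every fiber $T$
of $\Delta$ when $hk\ne0$. The labels (i)--(iii) refer to \cref{L:types}.

Suppose first that $T$ contains no corner. If $h\ne\theta k$ and $k\ne\theta h$,
then by (i) it contains at most one point of each type, besides at most one
ordinary point. If $h=\theta k$, then $k\ne\theta h$, because $\theta\ne1$. By
(ii), the ordinary points and the points of type~1 contribute at most two in
total, and by (i) there is at most one point of type~2. The case $k=\theta h$ is
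symmetric.

Suppose now that $T$ contains a corner. It contains only one, by \eqref{E:shift}
and $\rho\ne0$. If both types occurred in $T$, then (iii) would give $h=\kappa k$
and $k=\kappa h$, which is impossible because $\kappa\ne1$. So at most one type
occurs. If it is type~1, then $h=\kappa k\ne\theta k$, and by (i) there is only one
point of this type. The same holds for type~2. Thus $T$ consists of one corner, at
most one ordinary point, and at most one further point.
\end{proof}

\subsection{Entries equal to three}

The difference table has $q^2(q^2-1)$ entries with nonzero input difference. Only
a small proportion of them can exceed two.

\begin{proposition}\label{P:few-triples}
The differential spectrum of $H_{\theta,\eta}$ satisfies $A_3\le18(q^2-1)$.
\end{proposition}

\begin{proof}
We show that, for each $d\ne0$, at most $18$ fibers of $\Delta$ have three points.
By \cref{L:axis} we may assume that $hk\ne0$. Two fibers contain a corner. By
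parts (i) and (ii) of \cref{L:types}, any other fiber with three points contains
points of both types. Its value then lies in one of the four sets
$(\Gamma_1+i\rho)\cap(\Gamma_2+j\rho)$ with $i,j\in\{0,1\}$, each of which is empty
or a coset of $\Gamma_1\cap\Gamma_2$.

Since $\theta\ne1$, we may assume by symmetry that $h\ne\theta k$. The first
coordinate of $\psi_1(x)=\psi_2(y)$ then expresses $x$ as a polynomial of degree
two in $y$, and the second becomes an equation of degree four in $y$. Hence
$|\Gamma_1\cap\Gamma_2|\le4$, and there are at most $2+4\cdot4=18$ such fibers.
\end{proof}

\begin{example}\label{Ex:eight}
Let $\F_{16}=\F_2(\alpha)$ with $\alpha^4=\alpha+1$, and take $\theta=\alpha^3$ and
$\eta=\theta^3$. The element $\theta$ has order five and trace one, so
$\Tr(\eta/\theta^2)=1$ and $\eta^2=\theta\ne\theta^2+\theta$. Thus
$H_{\theta,\eta}$ is an involution on eight bits with differential uniformity at
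most three on $\Z_4^4$. The smallest value known for a permutation of $\Z_2^8$ is
four.
\end{example}

\section{Comparison with Known Classes}\label{S:Comparison}

Together the constructions determine $D_m$ for odd $m$, and leave two possible
values for even $m$.

\begin{corollary}\label{C:main}
We have $D_m=2$ for every odd $m$ and $D_m\in\{2,3\}$ for every even $m$. The
upper bounds are attained by involutions.
\end{corollary}

\begin{proof}
Every permutation has differential uniformity at least two. By \cref{L:witt} we may
work in $W$. Use $F_1$ and \cref{T:cube-apn} for odd $m$, and $H_{\theta,\eta}$ and
\cref{T:three} for even $m$.
\end{proof}

This solves the first open problem of \cite{Fukui} for all odd $m$. It also
replaces the constant $36$ in the second by $3$, which is within one of the
optimum. For $m\ge2$, the APN permutations and the involutions $H_{\theta,\eta}$
are not polynomial functions on $\GR(4,m)$, by the lower bound $2^{m+1}$ of
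\cite{RS}.

The two APN classes are different. For odd $m\ge3$ the numbers $1$, $2q-3$, and
$3q-5$ are distinct. Hence $G_\theta$, $F_1$, and any $F_c$ with $c\ne1$ have three
different spectra and are pairwise inequivalent. For $m\ge2$ the group $\Z_4^m$ is
neither cyclic nor elementary abelian, so no group isomorphism carries these
permutations to the classes of \cite{DGM,PSSW,Tang} or to the permutation of
\cite{Dillon}.

The results can also be stated in terms of the number of bits.

\begin{corollary}\label{C:bits}
For every $n\ge1$, some abelian group of order $2^n$ and exponent at most four has
a permutation of differential uniformity at most three. If $4\nmid n$, the
permutation can be chosen to be APN.
\end{corollary}

\begin{proof}
For odd $n$, the cube map permutes $\F_{2^n}$, and its difference equations are
quadratic. For even $n$, apply \cref{C:main} with $m=n/2$.
\end{proof}

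\section{Conclusion}\label{S:Conclusion}

We showed that APN permutations on $2m$ bits exist for every odd $m$ when the bits
are added as $m$ digits modulo four. One class is obtained from a cube root. It has
linearity at most $2^{m+1}$, and the number of its inequivalent members grows
exponentially with $m$. A second class is obtained from an irreducible quadratic.
For all $m\ge2$, a modified relative difference set gives differential uniformity at
most three.

We were not able to decide whether $D_m$ is two or three for even $m\ge4$. The
first open case is $\Z_4^4$, that is, eight bits. It would also be interesting to
know whether fewer carries suffice. The groups $\Z_4^a\times\Z_2^{2m-2a}$ with
$0\le a\le m$ lead from the case $a=m$ treated here to the big APN problem at
$a=0$.

\section{Appendix}\label{S:Appendix}

\subsection{Truth table of an APN involution on \texorpdfstring{$\Z_4^3$}{Z43}}

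Let $\F_8=\F_2(\alpha)$ with $\alpha^3=\alpha+1$, and identify $\Z_4^3$ with $W$ by
\cref{L:witt}, using the basis $1,\alpha,\alpha^2$. Encode $(n_1,n_2,n_3)$, with
$0\le n_i\le3$, by the integer $n_1+4n_2+16n_3$. Differences are taken modulo four
in each base-four digit separately. The values of the involution
$F_1(x,u)=(x+u^5,u)$ at $0,1,\ldots,63$ are as follows. No proof in the paper
depends on this table.

{\small
\begin{verbatim}
 0,  1,  3,  2,  4, 56, 47, 43, 37, 12, 26, 19,  9, 30, 52, 59,
16, 54, 27, 11, 58, 39, 41, 24, 23, 25, 10, 18, 34, 60, 13, 31,
57, 48, 28, 61, 63,  8, 50, 21, 55, 22, 46,  7, 49, 45, 42,  6,
33, 44, 38, 53, 14, 51, 17, 40,  5, 32, 20, 15, 29, 35, 62, 36
\end{verbatim}
}

\begin{thebibliography}{99}

\bibitem{ACDEY}
M.~Abspoel, R.~Cramer, I.~Damg{\aa}rd, D.~Escudero, and C.~Yuan,
Efficient information-theoretic secure multiparty computation over
$\Z/p^k\Z$ via Galois rings, in \emph{Theory of Cryptography (TCC 2019)},
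Springer, 2019.

\bibitem{BihamShamir}
E.~Biham and A.~Shamir, Differential cryptanalysis of DES-like cryptosystems,
\emph{J. Cryptology} 4 (1991), 3--72.

\bibitem{Anemoi}
C.~Bouvier, P.~Briaud, P.~Chaidos, L.~Perrin, R.~Salen, V.~Velichkov, and
D.~Willems, New design techniques for efficient arithmetization-oriented hash
functions: Anemoi permutations and Jive compression mode, in \emph{CRYPTO 2023},
Springer, 2023.

\bibitem{Dillon}
K.~A. Browning, J.~F. Dillon, M.~T. McQuistan, and A.~J. Wolfe, An APN
permutation in dimension six, in \emph{Finite Fields: Theory and Applications},
Contemp. Math. 518, Amer. Math. Soc., 2010, 33--42.

\bibitem{CPT}
A.~Canteaut, L.~Perrin, and S.~Tian, If a generalised butterfly is APN then it
operates on 6 bits, \emph{Cryptogr. Commun.} 11 (2019), 1147--1164.

\bibitem{DGM}
K.~Drakakis, R.~Gow, and G.~McGuire, APN permutations on $\Z_n$ and Costas
arrays, \emph{Discrete Appl. Math.} 157 (2009), 3320--3326.

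\bibitem{Fukui}
H.~Fukui, Explicit permutations of $(\Z/4\Z)^m$ with uniformly bounded
differential uniformity, arXiv:2611.02572, 2026.

\bibitem{HKCSS}
A.~R. Hammons, P.~V. Kumar, A.~R. Calderbank, N.~J.~A. Sloane, and P.~Sol\'e, The
$\Z_4$-linearity of Kerdock, Preparata, Goethals, and related codes,
\emph{IEEE Trans. Inform. Theory} 40 (1994), 301--319.

\bibitem{Hou}
X.-D. Hou, Affinity of permutations of $\F_2^n$, \emph{Discrete Appl. Math.} 154
(2006), 313--325.

\bibitem{LN}
R.~Lidl and H.~Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University
Press, 1997.

\bibitem{Massey}
J.~L. Massey, SAFER K-64: A byte-oriented block-ciphering algorithm, in
\emph{Fast Software Encryption}, LNCS 809, Springer, 1994, 1--17.

\bibitem{Nyberg}
K.~Nyberg, Differentially uniform mappings for cryptography, in
\emph{EUROCRYPT '93}, LNCS 765, Springer, 1994, 55--64.

\bibitem{PSSW}
D.~Panario, A.~Sakzad, B.~Stevens, and Q.~Wang, Two new measures for
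permutations: Ambiguity and deficiency, \emph{IEEE Trans. Inform. Theory} 57
(2011), 7648--7657.

\bibitem{PUB}
L.~Perrin, A.~Udovenko, and A.~Biryukov, Cryptanalysis of a theorem: Decomposing
the only known solution to the big APN problem, in \emph{CRYPTO 2016}, Springer,
2016; Cryptology ePrint Archive 2016/539.

\bibitem{RS}
S.~R{\o}njom and A.~Sandrib, On the differential uniformity of polynomials over
Galois rings, \emph{Cryptogr. Commun.} 18 (2026), 2057--2077.

\bibitem{SchmidtZhou}
K.-U. Schmidt and Y.~Zhou, Planar functions over fields of characteristic two,
\emph{J. Algebraic Combin.} 40 (2014), 503--526.

\bibitem{Tang}
D.~Tang, Three infinite classes of APN permutations on $\Z_n$, arXiv preprint,
2026.

\bibitem{Zhou}
Y.~Zhou, $(2^n,2^n,2^n,1)$-relative difference sets and their representations,
\emph{J. Combin. Des.} 21 (2013), 563--584.

\end{thebibliography}

\end{document}
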